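\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,mathtools,stmaryrd,enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{unnumberedtheorem}{Theorem}
\newtheorem*{unnumbereddefinition}{Definition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{constr}[thm]{Construction}
\newtheorem{data}[thm]{Setup}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newlist{rome}{enumerate}{2}
\setlist[rome]{label=(\roman*),leftmargin=1cm}

\newcommand{\cC}{\mathcal C}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cV}{\mathcal V}
\newcommand{\sV}{s\mathcal V}
\newcommand{\PCat}{\mathcal{PC}\mathit{at}}
\newcommand{\Ch}{\mathfrak C}
\newcommand{\Nh}{\mathfrak N}
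\newcommand{\St}{\mathrm{St}}
\newcommand{\Un}{\mathrm{Un}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\newcommand{\slice}[2]{{#1}_{\sslash {#2}}}
\newcommand{\coslice}[2]{{}^{{#2}\sslash}{#1}}

\title[$(\infty,n)$-Limits and the tautological cone]{$(\infty,n)$-Limits: Comparison across models\\ via the tautological cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Moser--Rasekh--Rovelli that enriched and internal weighted $(\infty,n)$-limits agree, for all $n\geq 1$ and all weights. Every cone with a given summit is a restriction of one tautological cone, which is a limit cone in both senses by the Yoneda lemma. The theorem then follows by $2$-out-of-$3$.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

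\section*{Introduction}

A limit in an $(\infty,n)$-category can be defined as a representing object, if one works with categories enriched in $(\infty,n-1)$-categories \cite{Shulman}, or as a terminal cone, if one works with categories internal to them \cite{MRR3}. Moser, Rasekh and Rovelli showed in \cite{MRR4} that the homotopy coherent nerve carries one notion to the other. This paper gives a simpler proof of their theorem, in the same generality.

For $n=1$, comparisons of this kind go back to \cite[Theorem 4.2.4.1]{HTT}, \cite{RV} and \cite{Rovelli}, and there is a recent treatment through equipments in \cite{Leoncini}. For $n=2$, see \cite{GHL} and the references in \cite{MRR4}. The strict analogue is proved in \cite{MSV}. For arbitrary $n$ and arbitrary weights, the proof in \cite{MRR4} is the only earlier one that we know of.

\subsection*{The main result}

Let $\cV$ be Rezk's model category for $(\infty,n-1)$-categories. Consider a diagram $F\colon\Ch J\to\cC$ in a fibrant $\cV$-enriched category, and its adjunct $F^\flat\colon J\to\Nh\cC$ in the homotopy coherent nerve. A weight is given on the internal side by a map $p\colon A\to J$, and on the enriched side by its straightening $\St_J(p)\colon\Ch J\to\cV$.

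\begin{unnumbereddefinition}[Enriched approach]
A cone $\lambda\colon\St_J(p)\Rightarrow\Hom_\cC(\ell,F-)$ is a limit cone if, for all $c\in\cC$, composition with $\lambda$ is a weak equivalence
\[ \Hom_\cC(c,\ell)\to\Hom_{[\Ch J,\cV]}(\St_J(p),\Hom_\cC(c,F-)). \]
\end{unnumbereddefinition}

\begin{unnumbereddefinition}[Internal approach]
An object of the double $(\infty,n-1)$-category of cones $\slice{\Nh\cC}{F^\flat p}$ is a limit cone if it is terminal.
\end{unnumbereddefinition}

Each enriched cone $\lambda$ determines an internal cone $\lambda^\flat$. The following is \cite[Theorem 7.5.7]{MRR4}, and we prove it as Theorem~\ref{main} and Corollary~\ref{objects}.

\begin{unnumberedtheorem}
The cone $\lambda$ is an enriched limit cone if and only if $\lambda^\flat$ is an internal limit cone, in $\Nh\cC$ or equivalently in its completion. The two approaches have the same limit objects.
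\end{unnumberedtheorem}

\subsection*{The tautological cone}

For a fixed summit $c$, enriched and internal cones are easy to compare. The difficulty is to do so compatibly with precomposition along morphisms $c\to\ell$, which is strict in $\cC$ and only defined up to homotopy in $\Nh\cC$. In \cite{MRR4} this compatibility is achieved on the nose. That paper develops the homotopy theory of a second, join-based, cone construction (\S4), compares it with the first (\S5), and builds for it a point-set model of precomposition (\S9). The passage to the completion is a further step (\S6).

Our method is to vary the diagram instead of the summit. A cone with summit $\ell$ is a map $a\colon A\to U_\ell$ over $\Nh\cC$, where $U_\ell$ is the unstraightening of $\Hom_\cC(\ell,-)$. Hence every such cone is a restriction of the one given by the identity of $U_\ell$, which we call \emph{tautological}. Consider the maps
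\[ \{\id_\ell\}\longrightarrow U_\ell\xleftarrow{\ a\ }A. \]
By the Yoneda lemma, restriction along the first is an equivalence on cones, so the tautological cone is a limit cone in both senses. Therefore, in either sense, $a$ is a limit cone exactly when \emph{restriction along $a$} is an equivalence on cones. This last condition does not mention composition, and it can be tested one summit at a time.

As a result, none of the four sections just listed is needed, and the completion is covered by the same argument. We do not reprove the results of those sections, which have their own interest. No result of \cite{MRR4} is assumed, and the earlier theorems that we rely on, stated in Part~\ref{part1}, are all quoted there as well.

Some ingredients of the argument are known. An object is the limit weighted by the functor it corepresents \cite[\S3.1]{Kelly}, and cones are invariant under cofinal restriction, by work of Joyal and Lurie \cite[\S4.1.1]{HTT}. For $n=1$, cones are viewed as maps into a coslice in \cite[Tag 039L]{Kerodon}. The preparatory Lemmas~\ref{conefib}, \ref{terminal} and~\ref{decalage} are versions of \cite[Propositions 3.2.2, 7.2.4 and 7.4.4]{MRR4}; we include their proofs, which use the same ideas as the originals. What is new is the use of the tautological cone to carry out the comparison.

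\subsection*{Notations and prerequisites}

Fix $n\geq1$. We use the following conventions.
\begin{itemize}[leftmargin=0.6cm]
\item $\cV$ is the category of simplicial presheaves on $\Theta_{n-1}$, with the cartesian model structure of \cite{Rezk}. It is a left Bousfield localization of the injective one. So its fibrations are Kan fibrations at each $\theta\in\Theta_{n-1}$, and a map between fibrant objects is a weak equivalence if and only if it is one at each $\theta$. A \emph{point} is a map from the terminal object.
\item $\sV=\cV^{\Delta^{\op}}$ has the injective model structure, whose cofibrations are the monomorphisms and whose weak equivalences we call \emph{levelwise equivalences}. We write $F[m]$ for the representable at $[m]$, and $F[m,X]=F[m]\times X$ for $X\in\cV$. An \emph{object of} $Z\in\sV$ is a map $z\colon F[0]\to Z$, and the \emph{fiber} $E_z\in\cV$ of a map $E\to Z$ is the fiber of $E_0\to Z_0$ at $z$.
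\item $\Hom$ denotes an enriched hom. In particular, $\Hom_{/Z}(B,E)\in\cV$ represents the functor sending $X$ to the set of maps $X\times B\to E$ over $Z$. For $c$ in a $\cV$-category $\cC$, we write $h_c=\Hom_\cC(c,-)$.
\end{itemize}
Basic facts on model categories and enriched categories are used freely.

\renewcommand{\thepart}{\Roman{part}}
\part{Review: nerves, fibrations and straightening}\label{part1}

\section{\texorpdfstring{$(\infty,n)$}{(infinity,n)}-categories and their fibrations}

This section lists the results that we take from the literature. They concern the nerve and its completion (\S\ref{sec:nerve}), left and right fibrations (\S\ref{sec:fib}), and straightening (\S\ref{sec:st}).

\subsection{The homotopy coherent nerve}\label{sec:nerve}

A \textbf{double $(\infty,n-1)$-category} is an injectively fibrant $D\in\sV$ whose Segal maps $D_m\to D_1\times_{D_0}\dots\times_{D_0}D_1$ are weak equivalences. The equivalences between such objects are the levelwise ones. For any $B\in\sV$, the exponential $D^B$ is again a double $(\infty,n-1)$-category \cite[Theorem 5.2]{BR}. We write $\Map_D(x,y)$ for the fiber of $D_1\to D_0\times D_0$ at $(x,y)$.

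A \textbf{completion} is a fibrant replacement in the model structure on $\sV$ for $(\infty,n)$-categories from \cite{BR}. If $D$ is fibrant there, then it is a double $(\infty,n-1)$-category, the Segal space $D_{-,[0]}$ is complete, and all the maps $D_{0,[0]}\to D_{0,\theta}$ are weak equivalences.

Let $\PCat\subset\sV$ be the full subcategory of those $J$ with $J_0$ discrete, and let $c^h$ be the usual homotopy coherent categorification of simplicial sets. For $J\in\PCat$, the $\cV$-category $\Ch J$ has object set $J_0$ and homs
\[ \Hom_{\Ch J}(x,y)_{\theta,k}=\Hom_{c^h(J_{-,\theta,k})}(x,y)_k. \]
The functor $\Ch$ has a right adjoint $\Nh$, and we denote the counit by $\varepsilon$. If $\cC$ is \textbf{fibrant}, meaning that its homs are, then $\Nh\cC$ is a double $(\infty,n-1)$-category with the same objects as $\cC$ \cite[Theorem 4.3.3]{MRR1}.

\begin{lemma}\label{completion}
Let $\cC$ be a fibrant $\cV$-category, and let $w\colon\Nh\cC\to D$ be the identity or a completion.
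\begin{enumerate}[leftmargin=1cm]
\item The maps $\Map_{\Nh\cC}(x,y)\to\Map_D(wx,wy)$ are weak equivalences.
\item For all $\theta$, the objects $wc$ with $c\in\cC$ meet every component of $D_{0,\theta}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The case of the identity is clear. A completion of $\Nh\cC$ is a Dwyer--Kan equivalence by \cite[Theorem 8.18]{BR}. This means that (1) holds and that each object of $D$ is isomorphic to some $wc$ in the homotopy category of $D_{-,[0]}$. By completeness, isomorphic objects lie in the same component of $D_{0,[0]}\simeq D_{0,\theta}$.
\end{proof}

\subsection{Left and right fibrations}\label{sec:fib}

An injective fibration $E\to Z$ in $\sV$ is a \textbf{right fibration} (resp.~\textbf{left fibration}) if the maps $E_m\to Z_m\times_{Z_0}E_0$ given by the last (resp.~first) vertex are weak equivalences. For an object $z$ of $Z$, the \textbf{slice} $\slice Zz$ is the pullback along $z$ of the target map $Z^{F[1]}\to Z$, and it projects to $Z$ by the source. Exchanging source and target gives the \textbf{coslice} $\coslice Zz$.

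We use the following results of Rasekh \cite[Theorems 5.15, 5.38 and 5.25]{Rasekh}, numbered as they are quoted in \cite{MRR4}. The third is the fibrational Yoneda lemma.

\begin{thm}\label{fibrations}
The following hold, as do their analogues for left fibrations and coslices.
\begin{enumerate}[leftmargin=1cm]
\item For $Z\in\sV$, the injective model structure on $\sV_{/Z}$ has a $\cV$-enriched left Bousfield localization whose fibrant objects are the right fibrations. We call its weak equivalences \textbf{right equivalences over $Z$}.
\item For $f\colon Z\to Z'$, postcomposition and pullback form a Quillen pair $f_!\dashv f^*$ between these localizations.
\item For an object $d$ of a double $(\infty,n-1)$-category $D$, the projection $\slice Dd\to D$ is a right fibration, and $\id_d\colon F[0]\to\slice Dd$ is a right equivalence over $D$.
\end{enumerate}
\end{thm}

In these model structures all objects are cofibrant, and the weak equivalences between fibrant objects are the levelwise equivalences. We also need two elementary facts.

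\begin{lemma}\label{fiberwise}
Let $D$ be a double $(\infty,n-1)$-category. The following hold, as do their analogues for left fibrations.
\begin{enumerate}[leftmargin=1cm]
\item If $E\to D$ is a right fibration, then $E$ is a double $(\infty,n-1)$-category.
\item Let $S$ be a set of objects meeting every component of every $D_{0,\theta}$. A map $q\colon E\to E'$ of right fibrations over $D$ is a levelwise equivalence if and only if $E_d\to E'_d$ is a weak equivalence for all $d\in S$.
\end{enumerate}
\end{lemma}

\begin{proof}
By injective fibrancy, all the pullbacks involved are homotopy pullbacks. The right fibration condition identifies $E_m\to E_1\times_{E_0}E_{m-1}$, up to weak equivalence, with the map
\[ D_m\times_{D_0}E_0\to D_1\times_{D_0}D_{m-1}\times_{D_0}E_0, \]
which gives (1). It also shows that $q$ is a levelwise equivalence if and only if $q_0$ is a weak equivalence. At each $\theta$, the map $q_0$ is a map of Kan fibrations over $D_{0,\theta}$, so this can be tested on one fiber over each component. This gives (2).
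\end{proof}

\subsection{Straightening--unstraightening}\label{sec:st}

We need the covariant form of the construction of \cite[\S3.1]{MRR2}, obtained by reversing simplices. Let $J\in\PCat$, and let $\sigma\colon F[m,X]\to J$ be a map with $X\in\cV$ representable. Form the pushout
\[ J_\sigma=F[1+m,X]\amalg_{F[0,X]\amalg F[m,X]}(\{\bot\}\amalg J), \]
which collapses the first vertex to a new object $\bot$ and attaches the opposite face along $\sigma$. Then $\St_J(\sigma)$ is the restriction of $\Hom_{\Ch J_\sigma}(\bot,-)$ to $\Ch J$. Extending by colimits gives a functor $\St_J\colon\sV_{/J}\to[\Ch J,\cV]$ with a right adjoint $\Un_J$. The next statement is part of \cite[Theorem 4.4.10 and Proposition 3.2.1]{MRR2}.

\begin{thm}\label{straightening}
The adjunction $\St_J\dashv\Un_J$ is a $\cV$-enriched Quillen pair between the model structure for left fibrations and the projective model structure. For $f\colon J\to J'$ in $\PCat$, there is a natural isomorphism $(\Ch f)_!\St_J\cong\St_{J'}f_!$, where $(\Ch f)_!$ is enriched left Kan extension.
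\end{thm}

\begin{notation}
For a $\cV$-category $\cC$, put $\St_\cC=\varepsilon_!\St_{\Nh\cC}$ and $\Un_\cC=\Un_{\Nh\cC}\,\varepsilon^*$. These form a $\cV$-enriched adjunction between $\sV_{/\Nh\cC}$ and $[\cC,\cV]$. If $F\colon\Ch J\to\cC$ has adjunct $F^\flat$, then $F=\varepsilon\circ\Ch F^\flat$, and so for $p\colon A\to J$ we have
\begin{equation}\label{basechange}
F_!\St_J(p)\cong\St_\cC(F^\flat p).
\end{equation}
\end{notation}

\part{Comparison of cones and of limits}

\section{Enriched and internal cones}

We state the two definitions of limit in \S\ref{sec:defs}. We then compare the unstraightening of $h_c$ with a coslice in \S\ref{sec:coslice}, and deduce in \S\ref{sec:cones} that the two kinds of cones with a fixed summit agree.

\subsection{The two definitions}\label{sec:defs}

The definitions are those of \cite[\S\S7.1--7.3]{MRR4}.

\begin{defn}\label{def:enriched}
Let $F\colon\cJ\to\cC$ be a $\cV$-functor with $\cC$ fibrant, and let $W\colon\cJ\to\cV$ be projectively cofibrant. A pair $(\ell,\lambda)$ with $\lambda\colon W\Rightarrow F^*h_\ell$ is a \textbf{$W$-weighted $(\infty,n)$-limit of $F$} if, for all $c\in\cC$, the following composite is a weak equivalence:
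\[ \lambda^*_c\colon\Hom_\cC(c,\ell)\cong\Hom(h_\ell,h_c)\xrightarrow{F^*}\Hom(F^*h_\ell,F^*h_c)\xrightarrow{-\circ\lambda}\Hom(W,F^*h_c). \]
\end{defn}

\begin{defn}\label{def:internal}
Let $D$ be a double $(\infty,n-1)$-category. An object $d$ of $D$ is \textbf{terminal} if $\slice Dd\to D$ is a levelwise equivalence. The \textbf{cone construction} of a map $g\colon B\to D$ in $\sV$ is the pullback
\[ \slice Dg=D\times_{D^B}\slice{(D^B)}g \]
along the diagonal $D\to D^B$. Given $J\in\PCat$ and maps $p\colon A\to J$ and $f\colon J\to D$, a \textbf{$p$-weighted $(\infty,n)$-limit of $f$} is a pair $(\ell,\nu)$, where $\nu$ is a terminal object of $\slice D{fp}$ lying over the object $\ell$ of $D$.
\end{defn}

The last clause makes sense by Lemma~\ref{fiberwise}(1) and the following observation.

\begin{lemma}\label{conefib}
The projection $\slice Dg\to D$ is a right fibration.
\end{lemma}

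\begin{proof}
It is a pullback of $\slice{(D^B)}g\to D^B$, so Theorem~\ref{fibrations}(2) and (3) apply.
\end{proof}

\begin{lemma}\label{terminal}
Let $D$ be a double $(\infty,n-1)$-category and $E\to D$ be a right fibration. An object $x$ of $E$ is terminal if and only if $x\colon F[0]\to E$ is a right equivalence over $D$.
\end{lemma}

\begin{proof}
Factor $x$ as $F[0]\to\slice Ex\to E$. By Lemma~\ref{fiberwise}(1) and Theorem~\ref{fibrations}, the first map is a right equivalence over $E$, hence over $D$, and the second is a right fibration. Right fibrations compose, so the second is a map between right fibrations over $D$. It is thus a levelwise equivalence if and only if it is a right equivalence over $D$, and we conclude by $2$-out-of-$3$.
\end{proof}

\subsection{Comparison of coslices}\label{sec:coslice}

\begin{data}\label{setup}
For the rest of the paper, we fix:
\begin{itemize}[leftmargin=0.6cm]
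\item a fibrant $\cV$-category $\cC$, with nerve $C=\Nh\cC$,
\item a map $w\colon C\to D$ which is either the identity or a completion.
\end{itemize}
For $c\in\cC$ we put $U_c=\Un_\cC h_c$. This is a left fibration over $C$ by Theorem~\ref{straightening}.
\end{data}

Unwinding the definitions gives the simplices of $U_c$.

\begin{lemma}\label{decalage}
There are isomorphisms $(U_c)_m\cong\{c\}\times_{C_0}C_{1+m}$, natural in $[m]$, where the pullback is taken at the first vertex and the projection to $C_m$ is $d_0$. The object $e_c\colon F[0]\to U_c$ given by the edge $\id_c$ is adjunct to an isomorphism $\St_\cC(c)\cong h_c$.
\end{lemma}

\begin{proof}
For a simplicial set over $\Delta[1]$, taking the fiber over a vertex commutes with $c^h$. Indeed, this holds for simplices, and all the functors involved preserve colimits (on simplicial categories over $[1]$, taking the fiber is left adjoint to adjoining a terminal or an initial object). The same therefore holds for $\Ch$.

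Let $\sigma\colon F[m,X]\to C$ with $X$ representable. The evident map $C_\sigma\to F[1]$ has preimages $\{\bot\}$ and $C$ over the two vertices, so $\Ch C_\sigma\to[1]$ has fibers $[0]$ and $\Ch C$. Hence a functor $\Ch C_\sigma\to\cC$ extending $\varepsilon$ and sending $\bot$ to $c$ amounts to its action on the homs out of $\bot$, which is a natural transformation $\St_C(\sigma)\Rightarrow\varepsilon^*h_c$. Such transformations correspond to lifts of $\sigma$ to $U_c$. On the other hand, by $\Ch\dashv\Nh$, such functors correspond to retractions $C_\sigma\to C$ sending $\bot$ to $c$, that is, to maps $F[1+m,X]\to C$ with first vertex constant at $c$ and opposite face $\sigma$. These bijections are natural in $\sigma$, which proves the first claim.

For $\sigma=c\colon F[0]\to C$, the $\cV$-category $\Ch C_\sigma$ is obtained from $\Ch C$ by freely adjoining an arrow $\bot\to c$. So $\St_C(c)$, and with it $\St_\cC(c)$, is freely generated by one point at $c$. The adjunct of $e_c$ sends this point to $\id_c$.
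\end{proof}

\begin{constr}\label{constr:u}
Define $\gamma_m\colon[1]\times[m]\to[1+m]$ by $\gamma_m(0,i)=0$ and $\gamma_m(1,i)=1+i$. This is natural in $[m]$. Precomposing with the $\gamma_m$, and then applying $w$, gives maps over $C$
\[ U_c\xrightarrow{\ u_c\ }\coslice Cc\xrightarrow{\ v_c\ }w^*(\coslice D{wc}). \]
\end{constr}

\begin{prop}\label{coslices}
The maps $u_c$ and $v_c$ are levelwise equivalences between left fibrations over $C$, and $e_c$ is a left equivalence over $C$.
\end{prop}

\begin{proof}
All three objects are left fibrations, by Setup~\ref{setup} and Theorem~\ref{fibrations}. On fibers at an object $x$ of $C$, the map $u_c$ is the identity of $\Map_C(c,x)$, and $v_c$ is the weak equivalence $\Map_C(c,x)\to\Map_D(wc,wx)$ of Lemma~\ref{completion}(1). As $C_0$ is discrete, Lemma~\ref{fiberwise}(2) gives the first claim. The second follows, since $u_ce_c=\id_c$ is a left equivalence by Theorem~\ref{fibrations}(3).
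\end{proof}

\subsection{Comparison of cones with a fixed summit}\label{sec:cones}

\begin{constr}\label{constr:kappa}
For an object $g\colon B\to C$ of $\sV_{/C}$ and $c\in\cC$, put
\[ H_c(B)=\Hom_{[\cC,\cV]}(\St_\cC B,h_c)\qquad\text{and}\qquad K(B)=\slice D{wg}. \]
These are the enriched cones with summit $c$ and the internal cones, respectively. Both are contravariant in $B$, by restriction. We define a map, natural in $B$,
\[ \kappa\colon H_c(B)\cong\Hom_{/C}(B,U_c)\xrightarrow{(v_cu_c)_*}\Hom_{/C}\big(B,w^*(\coslice D{wc})\big)\cong K(B)_{wc}. \]
The first isomorphism is the enriched adjunction $\St_\cC\dashv\Un_\cC$. The second holds because a map from $X\in\cV$ to either side is a map $X\times F[1]\times B\to D$ which is constant at $wc$ over the vertex $0$ and is $wg\circ\mathrm{pr}_B$ over the vertex $1$.
\end{constr}

No naturality of $\kappa$ in $c$ will be needed.

\begin{prop}\label{restriction}
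Each map $\kappa$ is a weak equivalence between fibrant objects of $\cV$. Consequently, for a map $f\colon B\to B'$ over $C$, the following are equivalent:
\begin{rome}
\item $H_c(f)\colon H_c(B')\to H_c(B)$ is a weak equivalence for all $c\in\cC$,
\item $K(f)\colon K(B')\to K(B)$ is a right equivalence over $D$.
\end{rome}
\end{prop}

\begin{proof}
The functor $\Hom_{/C}(B,-)$ is right Quillen by Theorem~\ref{fibrations}(1), so the first claim follows from Proposition~\ref{coslices}. By naturality of $\kappa$, condition (i) then says that $K(f)$ is a weak equivalence on the fibers at all the objects $wc$. This is equivalent to (ii) by Lemmas~\ref{conefib}, \ref{completion}(2) and~\ref{fiberwise}(2).
\end{proof}

\section{Enriched and internal limits}

In \S\ref{sec:taut} we show that the tautological cone has both universal properties. The main theorem follows in \S\ref{sec:main} by restricting this cone.

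\subsection{The tautological cone}\label{sec:taut}

\begin{defn}
The \textbf{tautological cone} at $\ell\in\cC$ is the counit $\tau\colon\St_\cC U_\ell\Rightarrow h_\ell$. It is a point of $H_\ell(U_\ell)$, and so it also gives an object $\kappa(\tau)$ of $K(U_\ell)$.
\end{defn}

\begin{prop}\label{tautological}
Let $\tau$ be the tautological cone at $\ell\in\cC$.
\begin{enumerate}[leftmargin=1cm]
\item Precomposition $\tau^*\colon\Hom(h_\ell,h_c)\to H_c(U_\ell)$ is a weak equivalence for all $c\in\cC$.
\item The map $\kappa(\tau)\colon F[0]\to K(U_\ell)$ is a right equivalence over $D$.
\end{enumerate}
\end{prop}

\begin{proof}
By Proposition~\ref{coslices}, the map $e=e_\ell\colon F[0]\to U_\ell$ is a left equivalence over $C$. Since $U_c$ is a left fibration, $H_c(e)\cong\Hom_{/C}(e,U_c)$ is a weak equivalence for all $c$. So $K(e)$ is a right equivalence by Proposition~\ref{restriction}. Consider the composites
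\[ \Hom(h_\ell,h_c)\xrightarrow{\tau^*}H_c(U_\ell)\xrightarrow{H_c(e)}H_c(F[0]),\qquad
F[0]\xrightarrow{\kappa(\tau)}K(U_\ell)\xrightarrow{K(e)}K(F[0])=\slice D{w\ell}. \]
The first is precomposition with the adjunct $\tau\circ\St_\cC(e)$ of $e$, which is an isomorphism by Lemma~\ref{decalage}. By naturality of $\kappa$, the second is the object $v_\ell u_\ell e=\id_{w\ell}$, which is a right equivalence by Theorem~\ref{fibrations}(3). Both claims follow by $2$-out-of-$3$.
\end{proof}

\subsection{The comparison theorem}\label{sec:main}

\begin{constr}\label{constr:flat}
Let $J\in\PCat$, let $p\colon A\to J$ be a map in $\sV$, and let $F\colon\Ch J\to\cC$ be a $\cV$-functor. Regard $A$ as an object over $C$ via $F^\flat p$. By \eqref{basechange} and the adjunctions $F_!\dashv F^*$ and $\St_\cC\dashv\Un_\cC$, the following data correspond bijectively:
\[ \lambda\colon\St_J(p)\Rightarrow F^*h_\ell\quad\leftrightsquigarrow\quad\mu\colon\St_\cC A\Rightarrow h_\ell\quad\leftrightsquigarrow\quad a\colon A\to U_\ell\ \text{ over }C. \]
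We let $\lambda^\flat\colon F[1]\times A\to C$ be the transpose of $u_\ell a$. It is an object of $\slice C{F^\flat p}$ over $\ell$, and its image $w\lambda^\flat$ in $K(A)$ is $\kappa(\mu)$.
\end{constr}

\begin{rmk}
This is the same cone as in \cite[Notation 7.5.3]{MRR4}. There it is recorded as a map $F[0]\star A\to C$ out of a join, which sends the cone on an $m$-simplex $s$ of $A$ to the $(1+m)$-simplex $a(s)$. It is then regarded as an object of $\slice C{F^\flat p}$ through the map $F[1]\times A\to F[0]\star A$ of \cite[\S5.1]{MRR4}, which is the one induced by the $\gamma_m$.
\end{rmk}

\begin{thm}\label{main}
Let $\cC$ be a fibrant $\cV$-category, $J\in\PCat$, $p\colon A\to J$ a map in $\sV$, and $F\colon\Ch J\to\cC$ a $\cV$-functor with adjunct $F^\flat\colon J\to\Nh\cC$. For $\ell\in\cC$ and $\lambda\colon\St_J(p)\Rightarrow\Hom_\cC(\ell,F-)$, the following are equivalent:
\begin{rome}
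\item $(\ell,\lambda)$ is a $\St_J(p)$-weighted $(\infty,n)$-limit of $F$,
\item $(\ell,\lambda^\flat)$ is a $p$-weighted $(\infty,n)$-limit of $F^\flat$,
\item $(w\ell,w\lambda^\flat)$ is a $p$-weighted $(\infty,n)$-limit of $wF^\flat$, for some, or equivalently every, completion $w\colon\Nh\cC\to D$.
\end{rome}
\end{thm}

\begin{proof}
Let $w$ be as in Setup~\ref{setup}, and let $\mu$ and $a$ be as in Construction~\ref{constr:flat}. It suffices to show that (i) holds if and only if $w\lambda^\flat=\kappa(\mu)$ is terminal in $K(A)$. Since $\mu=\tau\circ\St_\cC(a)$ and $\kappa$ is natural, we have factorizations
\begin{align*}
\mu^*&\colon\ \Hom(h_\ell,h_c)\xrightarrow{\ \tau^*\ }H_c(U_\ell)\xrightarrow{H_c(a)}H_c(A),\\
\kappa(\mu)&\colon\ F[0]\xrightarrow{\kappa(\tau)}K(U_\ell)\xrightarrow{K(a)}K(A),
\end{align*}
and the enriched adjunction $F_!\dashv F^*$ identifies $\mu^*$ with the map $\lambda^*_c$ of Definition~\ref{def:enriched}. Hence
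\begin{align*}
\text{(i)}&\iff H_c(a)\text{ is a weak equivalence for all }c&&\text{by Proposition~\ref{tautological}(1)}\\
&\iff K(a)\text{ is a right equivalence over }D&&\text{by Proposition~\ref{restriction}}\\
&\iff\kappa(\mu)\text{ is a right equivalence over }D&&\text{by Proposition~\ref{tautological}(2)}\\
&\iff\kappa(\mu)\text{ is terminal in }K(A)&&\text{by Lemma~\ref{terminal}.}\qedhere
\end{align*}
\end{proof}

An internal cone need not be of the form $\lambda^\flat$, but it is so up to homotopy. This gives the statement for limit objects.

\begin{cor}\label{objects}
In the situation of Theorem~\ref{main}, let $w$ be the identity or a completion of $\Nh\cC$. Then $\ell$ underlies a $\St_J(p)$-weighted $(\infty,n)$-limit of $F$ if and only if $w\ell$ underlies a $p$-weighted $(\infty,n)$-limit of $wF^\flat$.
\end{cor}

\begin{proof}
One direction is immediate from the theorem. Conversely, let $\nu$ be a terminal object of $K(A)$ over $w\ell$. By Proposition~\ref{restriction}, the map $\kappa\colon H_\ell(A)\to K(A)_{w\ell}$ is a weak equivalence of Kan complexes at $\theta=[0]$. So there is a path $\Delta[1]\to K(A)_{w\ell}$ from $\nu$ to some $\kappa(\mu)=w\lambda^\flat$. Both endpoint inclusions $F[0]\to F[0,\Delta[1]]$ are levelwise equivalences. Hence $w\lambda^\flat$ is terminal by Lemma~\ref{terminal} and $2$-out-of-$3$, and the theorem applies to $\lambda$.
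\end{proof}

Finally, conical limits are defined internally by the weight $p=\id_J$, and in the enriched setting by a cofibrant replacement of the terminal weight. The weight $\St_J(\id_J)$ is such a replacement, because $\St_J\dashv\Un_J$ is a Quillen equivalence \cite[Theorem 4.4.10]{MRR2}; nothing above used more than the Quillen pair. The case $p=\id_J$ of Theorem~\ref{main} is thus \cite[Corollary 7.5.8]{MRR4}.

\begin{cor}
For $\lambda\colon\St_J(\id_J)\Rightarrow\Hom_\cC(\ell,F-)$, the pair $(\ell,\lambda)$ is a conical $(\infty,n)$-limit of $F$ if and only if $(\ell,\lambda^\flat)$ is a conical $(\infty,n)$-limit of $F^\flat$.
\end{cor}

\end{document}
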